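\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Scal}{\operatorname{Scal}}

\title{Extremal toric separable geometries by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Púček's classification of extremal toric
separable Kähler geometries with product Segre-Veronese factorization structure,
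together with the scalar curvature formula and the structure theorem on which
the classification rests. The ordinary differential operator in the extremality
equation is diagonal in a suitable basis of polynomials, and the equation itself
amounts to the vanishing of certain second derivatives of one symmetric
polynomial. Necessity and sufficiency are therefore decided by the same leading
coefficients. No summation formulae are needed, and the only result quoted is
Abreu's description of toric scalar curvature.
\end{abstract}

\maketitle
\thispagestyle{empty}

A Kähler metric is extremal in the sense of Calabi \cite{calabi} when its scalar
curvature is a Killing potential. This is a non-linear equation of fourth order,
and many of its explicit toric solutions come from coordinates in which the
metric is described by functions of one variable.

The orthotoric metrics of Apostolov, Calderbank and Gauduchon \cite{acg} are of
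this kind, as are their ambitoric surfaces \cite{ambi1,ambi2}. Apostolov and
Calderbank \cite{ac} then studied extremality for CR twists of orthotoric metrics
and of products of Riemann surfaces. Púček placed these constructions in the
common framework of separable geometries, which are built from factorization
structures \cite{thesis,fs,pucek}. The main result of \cite{pucek}, its
Theorem~4.4.1, lists all extremal geometries belonging to the product
Segre-Veronese structure, that is, all extremal twists of products of orthotoric
metrics by toric Killing potentials. It depends on a formula for the scalar
curvature \cite[Theorem~2.6.1]{pucek} and on a description of the possible
solutions for more general structures
\cite[Proposition~3.1.2 and Theorem~3.3.8]{pucek}.

The proof in \cite{pucek}, the only one we know, has two stages. Necessary
conditions are extracted by linear independence arguments in auxiliary algebras
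and sorted into seven cases. The surviving candidates are then substituted into
the equation, which is evaluated case by case using an appendix of generalised
Vandermonde identities.

\medskip
We reprove these results in Theorem~\ref{scal}, Proposition~\ref{rational},
Theorem~\ref{structure} and Theorem~\ref{main}. Two observations shorten the
argument.

First, the geometry depends on a polynomial $f$ which is affine in each variable
$x$, and the equation is assembled from the operators
$f^{m+3}\partial_x^2f^{-m-1}$. If $\xi$ is the root of $f$ in $x$, such an
operator is diagonal in the powers of $x-\xi$. A bound on the degree of its
output says that certain derivatives of its input vanish at $\xi$, so the
question becomes whether $\xi$ moves with the other variables. This replaces the
auxiliary algebras.

Second, in the product case the left hand side of the equation is a polynomial,
symmetric in each group of variables. It has the required form precisely when it
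is affine in each variable and contains no monomial involving two groups. Both
properties can be read off from leading coefficients, so the sum never has to be
evaluated. This replaces the appendix and the separate verifications.

\medskip
Several ingredients are borrowed. The frame \eqref{frame} and its use in
differentiating the volume form, the clearing of denominators in one variable,
and the restriction to a diagonal all appear in \cite{pucek}. Degree counts for
sums with Vandermonde denominators are classical, and such sums were used for
orthotoric metrics in \cite{acg}. We use Abreu's formula in the integrated form
familiar from Donaldson \cite{donaldson}, and \eqref{hessian} is an instance of
the projective invariance of toric geometry explained in \cite{ac}. As in
\cite{pucek}, everything is local.

\tableofcontents

\section{Background}

\subsection{Segre-Veronese factorization structures}
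Fix a partition $m=d_1+\cdots+d_k$ of $m\geq2$ and variables $x_{ir}$,
$i=1,\ldots,k$, $r=1,\ldots,d_i$. We call $x_{i1},\ldots,x_{id_i}$ the $i$th
\emph{group}, and denote by $\mathcal P_i$ the span of its elementary symmetric
polynomials $\sigma_0=1,\sigma_1,\ldots,\sigma_{d_i}$. A polynomial is
\emph{multi-affine} if it has degree at most one in each variable. Contraction
with $\bigotimes_{i,r}(1,x_{ir})$ identifies the tensors of \cite{fs,pucek} with
multi-affine polynomials, and their definition takes the following form.

\begin{defn}
A \emph{Segre-Veronese factorization structure} is an $(m+1)$-dimensional space
\[
\h=G_1\mathcal P_1+\cdots+G_k\mathcal P_k,
\]
where $G_i$ is a non-zero multi-affine polynomial not involving the $i$th group.
The \emph{product} structure is the one with $G_1=\cdots=G_k=1$.
\end{defn}

Greek indices stand for pairs. For $\alpha=(i,r)$ we write
\[
\partial_\alpha=\partial_{x_{ir}},\qquad G_\alpha=G_i,\qquad
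\Delta_\alpha=\prod_{s\neq r}(x_{ir}-x_{is}),\qquad\text{and we put}\quad
G=\prod_{i=1}^kG_i^{d_i}.
\]
Let $\mu:\R^m\to\h^*$ send a point to the evaluation at that point. The curve
$z\mapsto G_i\prod_s(z-x_{is})$ lies in $\h$. Taking for $z$ the $\alpha$th
coordinate of a point defines a map $\psi_\alpha:\R^m\to\h$ which depends on that
coordinate alone. The product rule gives
\begin{equation}\label{frame}
\langle\mu,\psi_\alpha\rangle=0,\qquad
\langle\partial_\gamma\mu,\psi_\alpha\rangle
=-\delta_{\alpha\gamma}G_\alpha\Delta_\alpha .
\end{equation}
Hence, wherever no $G_\alpha\Delta_\alpha$ vanishes, $\mu$ and the
$\partial_\alpha\mu$ form a basis of $\h^*$, and the $\psi_\alpha$ form a basis
of $\ker\mu$.

It follows that every element of $\h$, and in particular every $G_i$, is
symmetric in each group. Indeed, let $\mathbf x'$ arise from a generic point
$\mathbf x$ by permuting the $p$th group. The polynomials
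$\psi_\alpha(\mathbf x)$ vanish at $\mathbf x'$ too, so
$\mu(\mathbf x')=\lambda\mu(\mathbf x)$, and evaluation on $G_p$ gives
$\lambda=1$.

\begin{defn}
A non-zero $h\in\h$ is \emph{$p$-decomposable with factor $b$} if
$h=\tilde h\prod_sb(x_{ps})$, where $\tilde h$ does not involve the $p$th group,
and either $b(z)=1$ or $b(z)=z-\xi$ with $\xi\in\R$.
\end{defn}

If $h$ involves the $p$th group, then $h=v\,(x_{pq}-\xi)$ for a polynomial
$v\neq0$ and a rational function $\xi$ of the variables other than $x_{pq}$. We
call $\xi$ the \emph{root} of $h$ in $x_{pq}$. If it is constant, then by
symmetry every $x_{ps}-\xi$ divides $h$. Thus such an $h$ is $p$-decomposable if
and only if its root is constant.

\subsection{Toric Kähler geometry}
Consider a Kähler structure
\begin{equation}\label{toric}
g=\sum_{a,b=1}^m\left(H^{ab}\,dy_a\,dy_b+H_{ab}\,dt_a\,dt_b\right),\qquad
\omega=\sum_{a=1}^m dy_a\wedge dt_a,
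\end{equation}
where $(H_{ab})$ and $(H^{ab})$ are mutually inverse symmetric matrices depending
only on $y$. By Abreu \cite{abreu}, its Riemannian scalar curvature is
\begin{equation}\label{abreu}
\Scal=-\sum_{a,b}\frac{\partial^2H_{ab}}{\partial y_a\,\partial y_b},
\end{equation}
and $g$ is extremal if and only if $\Scal$ is an affine function of $y$.

\section{Separable geometries and their curvature}

\subsection{The Kähler structure}
Fix a non-zero $f\in\h$, denoted by $\langle\mu,\beta\rangle$ in \cite{pucek},
and smooth functions $A_\alpha(x_\alpha)$ of one variable. We work over a product
of open intervals on which $f$ and all $G_\alpha\Delta_\alpha$ are nowhere zero,
and on which
\[
w_\alpha=\frac{fA_\alpha}{G_\alpha\Delta_\alpha}
\]
is positive. Complete $f$ to a basis $f,h_1,\ldots,h_m$ of $\h$, and put
$y_a=h_a/f$ and $\theta_\alpha=\sum_a(\partial_\alpha y_a)\,dt_a$. The
\emph{separable Kähler geometry} of these data is
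\begin{equation}\label{metric}
g=\sum_\alpha\left(\frac{dx_\alpha^2}{w_\alpha}+w_\alpha\theta_\alpha^2\right),
\qquad \omega=\sum_\alpha dx_\alpha\wedge\theta_\alpha,\qquad
Jdx_\alpha=w_\alpha\theta_\alpha .
\end{equation}
If $\psi_\alpha^a$ is the $h_a$-component of $\psi_\alpha$, then \eqref{frame}
gives $\sum_a\psi_\alpha^a\partial_\gamma y_a
=-\delta_{\alpha\gamma}G_\alpha\Delta_\alpha/f$. So the $y_a$ are local
coordinates, and the forms $Jdt_a=\sum_\alpha\psi_\alpha^a\,dx_\alpha/A_\alpha$
are closed. Therefore \eqref{metric} is a Kähler structure of the form
\eqref{toric}, with
$H_{ab}=\sum_\alpha w_\alpha\,\partial_\alpha y_a\,\partial_\alpha y_b$.

\subsection{Scalar curvature}
Since $\partial_\alpha^2f=0$, the operator
$L_\alpha N=f^{m+3}\partial_\alpha^2(N/f^{m+1})$ expands as
\begin{equation}\label{L}
L_\alpha N=f^2\,\partial_\alpha^2N-2(m+1)f(\partial_\alpha f)\,\partial_\alpha N
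+(m+1)(m+2)(\partial_\alpha f)^2N .
\end{equation}

\begin{thm}\label{scal}
The scalar curvature of \eqref{metric} is $-\E/f$, where
\begin{equation}\label{E}
\E=\sum_\alpha\frac{L_\alpha(A_\alpha G)}{G\,G_\alpha\Delta_\alpha}.
\end{equation}
The geometry is extremal if and only if $\E\in\h$.
\end{thm}

\begin{proof}
Both $f$ and $fy_a$ are affine in $x_\alpha$, so for any function $\phi(y)$ the
chain rule gives
\begin{equation}\label{hessian}
\partial_\alpha^2(f\phi)=f\sum_{a,b}
\frac{\partial^2\phi}{\partial y_a\partial y_b}\,
\partial_\alpha y_a\,\partial_\alpha y_b .
\end{equation}
Let $\rho=|\det(\partial_\alpha y_a)|$. For $\phi$ of small compact support,
\eqref{abreu} and \eqref{hessian} yield
\[
\int\phi\,\Scal\,\rho\,dx
=-\sum_\alpha\int\frac{w_\alpha\rho}{f}\,\partial_\alpha^2(f\phi)\,dx,
\qquad\text{whence}\qquad
\Scal=-\frac f\rho\sum_\alpha\partial_\alpha^2\Big(\frac{w_\alpha\rho}{f}\Big).
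\]
Now $\rho=|W/f^{m+1}|$, where $W$ is the determinant with columns $\mu$ and
$\partial_\gamma\mu$ in the chosen basis. Apply $\partial_\alpha$ to $W$ column
by column. The columns $\mu$ and $\partial_\alpha\mu$ contribute nothing. For
$\gamma\neq\alpha$, the vector $\psi_\gamma$ is independent of $x_\alpha$, so by
\eqref{frame} the $\partial_\gamma\mu$-component of
$\partial_\alpha\partial_\gamma\mu$ is
$\partial_\alpha\log|G_\gamma\Delta_\gamma|$. Thus
\[
\partial_\alpha\log|W|
=\partial_\alpha\log\prod_{\gamma\neq\alpha}|G_\gamma\Delta_\gamma|
=\partial_\alpha\log|G\Delta_\alpha| .
\]
So $\rho$ equals $G\Delta_\alpha/f^{m+1}$ up to a factor independent of
$x_\alpha$, and substitution gives $\Scal=-\E/f$. Finally, the affine functions
of $y$ are the quotients $h/f$ with $h\in\h$.
\end{proof}

We call the condition $\E\in\h$ the \emph{extremality equation}.

\section{The shape of solutions}

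From now on we single out one variable $x=x_{pq}$ and write $d=d_p$. The symbol
$O(x^j)$ denotes a \emph{polynomial} in $x$ of degree at most $j$, whose
coefficients may depend on the other variables; for $j<0$ it denotes zero. We
will repeatedly use that
\begin{equation}\label{Delta}
\Delta_{pq}=x^{d-1}+O(x^{d-2}),\qquad
\Delta_{pq}/\Delta_{ps}=O(x^{d-2})\quad\text{for }s\neq q .
\end{equation}

\subsection{Solutions are rational functions}
Freeze the variables other than $x$, and let $v=\partial_{pq}f$. If $v=0$, then
$L_{pq}=f^2\partial_x^2$. Otherwise $f=v\,(x-\xi)$, and
\begin{equation}\label{eigen}
L_{pq}(x-\xi)^j=v^2(m+1-j)(m+2-j)\,(x-\xi)^j .
\end{equation}
In both cases $L_{pq}$ maps the polynomials of degree at most $m+2$ onto those of
degree at most $m$. These polynomials also include its whole kernel, which is
spanned by $f^{m+1}$ and $xf^{m+1}$. Together with Taylor's formula this proves

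\begin{lemma}\label{taylor}
For a smooth function $N$ of $x$, we have $L_{pq}N=O(x^m)$ if and only if
$N=O(x^{m+2})$. In that case, if $v\neq0$,
\[
L_{pq}N=v^2\sum_{j=0}^m(m+1-j)(m+2-j)\frac{N^{(j)}(\xi)}{j!}(x-\xi)^j .
\]
\end{lemma}

Let $I$ be the set of those $j$ for which $G_j$ is $p$-decomposable, and let
$e_j$ be the corresponding factor; note that $p\in I$ and $e_p=1$. Put
\[
e=\prod_{j\in I}e_j,\qquad D=\prod_{j\in I}e_j^{d_j}.
\]

\begin{proposition}\label{rational}
If the geometry is extremal, then $A_{pq}=N_{pq}/D$, where $N_{pq}$ is a
polynomial of degree at most $m+2-\sum_{j\notin I}d_j$.
\end{proposition}

\begin{proof}
As $G_i$ commutes with $L_{ir}$, we have
\[
G\Delta_{pq}\,\E=\sum_{i,r}\frac{\Delta_{pq}}{\Delta_{ir}}\,L_{ir}(A_{ir}G/G_i).
\]
Here $G=O(x^{m-d})$, and $G/G_i=O(x^{m-d-1})$ for $i\neq p$. For
$(i,r)\neq(p,q)$, the operator $L_{ir}$ raises the degree in $x$ by at most two.
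By \eqref{Delta}, the left hand side and every summand with $(i,r)\neq(p,q)$ are
therefore $O(x^m)$. So is the remaining summand, and Lemma~\ref{taylor} gives
$A_{pq}G=O(x^{m+2})$.

In particular $A_{pq}$ is rational. For $j\notin I$ the root of $G_j$ is
non-constant, so for generic values of the other variables it is not a pole of
$A_{pq}$. Hence $A_{pq}D$ has no poles in $\mathbb C$, and the bound on its
degree follows.
\end{proof}

Thus, for a solution, $\E\in\h$ is an identity of rational functions, and we may
use it outside the original intervals.

\subsection{Decomposable defining polynomials}
Suppose now that every $G_j$ is $p$-decomposable. Let $\epsilon=1$ if $f$
involves the $p$th group and $e_j=1$ for some $j\neq p$, and let $\epsilon=0$
otherwise. Put $\ell=d+\deg D+\epsilon$, so that $\ell\leq m$.

\begin{thm}\label{structure}
If the geometry is extremal, then the numerators $N_{pq}$, $q=1,\ldots,d$, have
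the following properties.
\begin{enumerate}
\item If $f$ is $p$-decomposable with factor $b$, then there is a polynomial
$\Upsilon$ of degree at most $d+\deg e+\epsilon$ such that
\[
b^{m+3}\left(N_{pq}/b^{m+1}\right)''=\Upsilon D/e\qquad\text{for all }q.
\]
\item If $f$ is not $p$-decomposable, then $\deg N_{pq}\leq\ell$ whenever
$\ell<m$. Moreover, $N_{pq}$ is independent of $q$, except possibly when $d=2$
and
\begin{equation}\label{exception}
f=\tilde f\cdot\big(c_0+c_1(x_{p1}+x_{p2})+c_2x_{p1}x_{p2}\big),
\qquad c_1^2\neq c_0c_2,
\end{equation}
with $c_0,c_1,c_2\in\R$ and $\tilde f$ not involving the $p$th group.
\item In the case \eqref{exception}, write $\kappa=c_0+2c_1x+c_2x^2=l_1l_2$ with
$l_1,l_2$ complex polynomials of degree at most one. Then $B=N_{p1}-N_{p2}$
satisfies
\begin{equation}\label{ode}
4\kappa^2B''-4(m+1)\kappa\kappa'B'+(m+1)(m+2)(\kappa')^2B=0,
\end{equation}
and is a combination of those $l_1^jl_2^{m+2-j}$ for which $j$ is an integer with
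$(m+2-2j)^2=m+2$. In particular, if $m\geq3$ and $\deg B\leq2$, then $B=0$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $G=\tilde G\prod_sD(x_{ps})$ with $\tilde G$ free of the $p$th group.
Cancelling the factors which commute with $L_\alpha$ turns \eqref{E} into
\begin{equation}\label{Edec}
\E=\sum_{s=1}^d\frac{L_{ps}N_{ps}}{G_p\Delta_{ps}D(x_{ps})}
+\sum_{i\neq p}\frac{M_i}{\prod_se_i(x_{ps})},\qquad
M_i=\sum_r\frac{L_{ir}(A_{ir}\tilde G)}{\tilde G\,\tilde G_i\Delta_{ir}} .
\end{equation}
The $p$th group enters $M_i$ only through $f$. So $M_i$ is a polynomial in that
group, it is $O(x^2)$, and it is $O(x^0)$ if $f$ does not involve the group.
Multiplying \eqref{Edec} by $e(x)\Delta_{pq}$ and using \eqref{Delta}, we obtain
\begin{equation}\label{bound}
L_{pq}N_{pq}=\frac{D(x)}{e(x)}\,O(x^{d+\deg e+\epsilon})=O(x^\ell).
\end{equation}
Next let $r\neq q$, and regard $B=N_{pq}-N_{pr}$ as a polynomial in $x$. Only the
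terms $s=q,r$ of \eqref{Edec} can have a pole along $x_{pq}=x_{pr}$, while
$\E\in\h$ has none. As $f$ is symmetric, the cancellation of these poles reads
\begin{equation}\label{diagonal}
L_{pq}B=0\qquad\text{on }x_{pr}=x .
\end{equation}

(1) Here $L_{pq}N=(f/b(x))^2\,b^{m+3}(N/b^{m+1})''$, and $f/b(x)$ is independent
of $x$. So \eqref{bound} provides a polynomial $\Upsilon$ for each $q$, and
\eqref{diagonal} shows that these agree.

(2) The root $\xi$ of $f$ now takes infinitely many values. If $\ell<m$, then
\eqref{bound} and Lemma~\ref{taylor} give $N_{pq}^{(\ell+1)}(\xi)=0$ for all of
them, so $\deg N_{pq}\leq\ell$. Equation \eqref{diagonal} says that
\[
(x-\xi)^2B''(x)-2(m+1)(x-\xi)B'(x)+(m+1)(m+2)B(x)=0,
\]
with $\xi$ evaluated at $x_{pr}=x$. If $\xi$ depends on a variable other than
$x_{pr}$, then for generic $x$ this quadratic in $x-\xi$ has infinitely many
zeros, and so $B=0$. Otherwise $\xi$ is a non-constant function of $x_{pr}$
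alone. Since it is symmetric in the $x_{ps}$ with $s\neq q$, this forces $d=2$.
Then $f=f_0+f_1(x_{p1}+x_{p2})+f_2x_{p1}x_{p2}$ with $f_0,f_1,f_2$ free of the
$p$th group, and $\xi=-(f_0+f_1x_{pr})/(f_1+f_2x_{pr})$. A Möbius transformation
determines its matrix up to scale, so $[f_0:f_1:f_2]$ is constant, which is
\eqref{exception}.

(3) On the diagonal, $f=\tilde f\kappa$ and $\partial_{pq}f=\tilde f\kappa'/2$,
so \eqref{diagonal} is \eqref{ode}. The factors $l_1,l_2$ are linearly
independent, hence the $l_1^jl_2^{m+2-j}$, $0\leq j\leq m+2$, form a basis of the
complex polynomials of degree at most $m+2$. Differentiating, we find that the
operator in \eqref{ode} multiplies the $j$th of them by the constant
\[
\big((m+2-2j)^2-(m+2)\big)\,(l_1'l_2-l_1l_2')^2 ,
\]
whose second factor is non-zero. This identifies the kernel. If $m\geq3$ and
$B\neq0$, then $m+2=n^2$ for an integer $n\geq3$, and the exponents which occur
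are $n(n\pm1)/2\geq3$. So $\kappa^3$ divides $B$, and $\deg B\geq3$.
\end{proof}

\begin{rem}
Proposition~\ref{rational} and Theorem~\ref{structure} contain
\cite[Theorem~3.3.8]{pucek}, where $d+\deg e+\epsilon$ and $\ell$ appear as $L_p$
and $\ell_p$. Its part (1) is our (1), integrated twice. Its parts (2), (3), (6)
and (7) follow from Proposition~\ref{rational} and our (2): the independence
hypotheses made there rule out a constant root and, where $N_{pq}$ is claimed to
be independent of $q$, also \eqref{exception}. Its parts (4) and (5) follow from
our (2) and (3), except for their assertions about the product structure with
$k\geq2$, which are contained in Theorem~\ref{main} below. For $m=2$, our (3)
puts $B$ in the span of $\kappa l_1^2$ and $\kappa l_2^2$. This is the space
given in \cite{pucek} when $c_2\neq0$; for $c_2=0$ the basis printed there
degenerates, and should be replaced by $\kappa,\kappa^3$.
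\end{rem}

\section{Complete solution for the product structure}

\subsection{The classification}
Let $\h=\mathcal P_1+\cdots+\mathcal P_k$, so that $\partial_{ir}f$ involves only
the $i$th group. Let $S$ be the set of those $i$ for which $f$ involves the $i$th
group. Define $\K_i$ to be the span of $b^{m+1}$ and $xb^{m+1}$ if $f$ is
$i$-decomposable with factor $b$, and to be zero otherwise. Its elements are
annihilated by $L_{ir}$ for all values of the other variables. If $b(x)=x-\xi$,
then $\tilde f$ is the coefficient of $\sigma_{d_i}$ in $f$, which is constant.
So, explicitly,
\[
\K_i=\begin{cases}
\operatorname{span}\{1,x\}&\text{if }i\notin S,\\
(x-\xi)^{m+1}\operatorname{span}\{1,x\}
 &\text{if }f=t\prod_s(x_{is}-\xi)\text{ with }t,\xi\in\R,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{thm}\label{main}
Let $m\geq3$. A separable geometry with the product Segre-Veronese factorization
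structure is extremal if and only if there are polynomials $Q_1,\ldots,Q_k$ such
that $A_{ir}-Q_i\in\K_i$ for all $i,r$, and one of the following holds.
\begin{enumerate}
\item $k=1$ or $S=\emptyset$, and $\deg Q_i\leq d_i+2$ for all $i$.
\item $k\geq2$, $S\neq\emptyset$, and $\deg Q_i\leq d_i+1$ for all $i$. Moreover,
if $a_i$ is the coefficient of $x^{d_i+1}$ in $Q_i$ and
$c=\sum_{i\notin S}d_i(d_i+1)a_i$, then
\begin{enumerate}
\item $(m-d_p)(m-d_p+1)a_p+c=0$, if $S=\{p\}$;
\item $a_1+a_2=0$, if $|S|=k=2$;
\item $c=0$ and $a_p=0$ for all $p\in S$, if $|S|\geq2$ and $k\geq3$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{L} and \eqref{E},
\begin{equation}\label{Eprod}
\E=\sum_{i,r}\frac{L_{ir}A_{ir}}{\Delta_{ir}}
=\sum_{i=1}^k\Big(f^2C_i-2(m+1)fT_i+(m+1)(m+2)U_i\Big),
\end{equation}
where
\[
C_i=\sum_r\frac{A_{ir}''}{\Delta_{ir}},\qquad
T_i=\sum_r\frac{(\partial_{ir}f)A_{ir}'}{\Delta_{ir}},\qquad
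U_i=\sum_r\frac{(\partial_{ir}f)^2A_{ir}}{\Delta_{ir}}
\]
involve only the $i$th group. With $x=x_{pq}$, $d=d_p$ and $v=\partial_{pq}f$ as
before, \eqref{Delta} gives
\begin{gather}
\Delta_{pq}\E=L_{pq}A_{pq}+v^2x^{d+1}\sum_{i\neq p}C_i+O(x^d),\label{leadE}\\
\Delta_{pq}C_p=A_{pq}''+O(x^{d-2}),\qquad
\Delta_{pq}T_p=vA_{pq}'+O(x^{d-1}).\label{leadCT}
\end{gather}
Suppose that $k\geq2$ and $p\in S$, so $d+1\leq m$. If $\E$ is affine in $x$,
then $\Delta_{pq}\E=O(x^d)$, and \eqref{leadE} shows that
$L_{pq}A_{pq}=O(x^{d+1})$. Comparing the coefficients of $x^{d+1}$ by means of
Lemma~\ref{taylor}, we get
\begin{equation}\label{key}
(m-d)(m-d+1)\frac{A_{pq}^{(d+1)}(\xi)}{(d+1)!}+\sum_{i\neq p}C_i=0,
\end{equation}
where $\xi$ is the root of $f$ in $x$. Conversely, if $A_{pq}$ is a polynomial of
degree at most $d+1$, then \eqref{key} implies $\Delta_{pq}\E=O(x^d)$.

\medskip
\emph{Step 1: one polynomial per group.}
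We claim that for an extremal geometry $A_{pq}-Q_p\in\K_p$, with $Q_p$
independent of $q$ and
\begin{equation}\label{degrees}
\deg Q_p\leq d+1\quad\text{if $k\geq2$ and $p\in S$},\qquad
\deg Q_p\leq d+2\quad\text{otherwise}.
\end{equation}
We apply Proposition~\ref{rational} and Theorem~\ref{structure} with $D=e=1$. If
$k=1$, then $d=m\geq3$ excludes \eqref{exception}, and we take $Q_1=A_{11}$. If
$p\notin S$, we take for $Q_p$ a second primitive of $\Upsilon$. There remains
the case $k\geq2$, $p\in S$, in which $\ell=d+1\leq m$.

If $\xi$ is constant, then $\deg\Upsilon\leq d+1$. By \eqref{eigen}, there is a
$Q_p$ of degree at most $d+1$ with $b^{m+3}(Q_p/b^{m+1})''=\Upsilon$, as
required.

Let $\xi$ be non-constant. We first show that $\deg A_{pq}\leq d+1$. For $d+1<m$
this is Theorem~\ref{structure}(2). For $d=m-1\geq2$, the root depends on the
$p$th group. Indeed, otherwise symmetry would give
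$f=\tilde f\prod_s(x_{ps}-\xi)$, and the coefficients $\tilde f$ and
$-\tilde f\xi$ of $\sigma_d$ and $\sigma_{d-1}$ in $f$ are constants. But the sum
in \eqref{key} does not depend on the $p$th group, so $A_{pq}^{(d+1)}$ is
constant.

Now \eqref{key} shows that the coefficient of $x^{d+1}$ in $A_{pq}$ is the same
for all $q$. In the case \eqref{exception} we therefore have $\deg B\leq2$. By
Theorem~\ref{structure}(2) and (3), $A_{pq}$ is independent of $q$, which proves
the claim.

\medskip
\emph{Step 2: the leading coefficients.}
Elements of $\K_i$ do not contribute to $\E$. So it remains to decide when
$\E\in\h$, given that $A_{ir}=Q_i$ and that \eqref{degrees} holds. Then $C_i$,
$T_i$ and $U_i$ are symmetric in the $i$th group. They are polynomials, because
multiplication by the Vandermonde determinant of the group turns them into
antisymmetric polynomials. Hence $\E$ is a polynomial, symmetric in each group.
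Such a polynomial lies in $\h$ if and only if
\begin{equation}\label{test}
\text{it is affine in each variable,}\qquad\text{and}\qquad
\partial_{pq}\partial_{ir}\E=0\ \text{ whenever }i\neq p .
\end{equation}
The first condition means that $\Delta_{pq}\E=O(x^d)$. By \eqref{leadE} it holds
automatically if $k=1$, where $L_{pq}Q_p=O(x^m)$, and if $p\notin S$, where $v=0$
and $L_{pq}Q_p=f^2Q_p''$. The second condition is void if $k=1$, and holds if
$S=\emptyset$, as then $\E=f^2\sum_iC_i$ with $f$ constant. This proves (1).

Let $k\geq2$ and $S\neq\emptyset$. For $p\in S$, the first condition is
\eqref{key}, whose first term is now constant. This forces $C_i$ to be constant
for each $i\notin S$, which by \eqref{leadCT} means $\deg Q_i\leq d_i+1$. We may
thus assume this bound for all $i$. Leading coefficients in \eqref{leadCT} then
give
\[
C_i=d_i(d_i+1)a_i,\qquad \partial_{ir}T_i=(d_i+1)a_i\,\partial_{ir}f .
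\]
Put $\Lambda=\sum_iC_i$. For $i\neq p$, differentiating \eqref{Eprod} yields
\[
\partial_{pq}\partial_{ir}\E=2(\partial_{pq}f)(\partial_{ir}f)
\Big(\Lambda-(m+1)\big((d_p+1)a_p+(d_i+1)a_i\big)\Big).
\]
Since $(m-d)(m-d+1)-d(d+1)=(m+1)(m-2d)$, the conditions \eqref{test} are
equivalent to the linear system
\begin{align}
\Lambda&=(m+1)(2d_p-m)\,a_p, && p\in S,\label{I}\\
\Lambda&=(m+1)\big((d_p+1)a_p+(d_i+1)a_i\big), && p,i\in S,\ p\neq i,\label{II}
\end{align}
where \eqref{I} is \eqref{key}. If $S=\{p\}$, this is (a). Otherwise, subtracting
\eqref{I} from \eqref{II} replaces the latter by
\[
(m+1-d_p)a_p+(d_i+1)a_i=0,\qquad (d_p+1)a_p+(m+1-d_i)a_i=0,
\]
a system with determinant $(m+2)(m-d_p-d_i)$. If $k\geq3$, the determinant is
non-zero, so $a_p=0$ for $p\in S$, and \eqref{I} becomes $c=0$; this is (c). If
$k=2$, both equations say $a_1+a_2=0$. So does \eqref{key}, which reads
$d_i(d_i+1)(a_p+a_i)=0$; this is (b).
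\end{proof}

\subsection{Comparison with the original statement}
Theorem~4.4.1 of \cite{pucek} concerns product structures other than the Veronese
($k=1$) and Segre ($k=m$) ones, so that $m\geq3$ there. Its four cases are
obtained from Theorem~\ref{main} as follows, where $\gamma_i^j$ denotes the
coefficient of $x^j$ in the polynomial $\Upsilon_i$ of \cite{pucek}. For
$i\notin S$ one has $\Upsilon_i=Q_i''$, and so in our part (2)
$c=\sum_{i\notin S}\gamma_i^{d_i-1}$.
\begin{itemize}
\item Case (1) is our part (1) with $S=\emptyset$.
\item Case (2) is our (2a) with $f=t\prod_q(a+bx_{pq})$, for real $a$ and
$b\neq0$. Here $\Upsilon_p=(a+bx)^{m+3}\big(Q_p/(a+bx)^{m+1}\big)''$, and
\eqref{eigen} gives $\gamma_p^{d_p+1}=b^2(m-d_p)(m-d_p+1)a_p$.
\item Case (3) is our (2a) and (2b) for the partition $m=(m-1)+1$, with $f$ not
$1$-decomposable. Both conditions read $2a_1+A_{21}''=0$.
\item Cases (4a), (4b) and (4c) are the remaining instances of our (2a), (2b) and
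(2c), with $\Upsilon_p=Q_p$ for $p\in S$.
\end{itemize}
Theorem~\ref{main} also covers the Veronese and Segre structures for $m\geq3$,
which were studied in \cite{ac} and are treated separately in \cite{pucek}. The
case $m=2$ is that of ambitoric surfaces \cite{ambi1}.

\begin{rem}
For $k=1$ every $Q_1$ of degree at most $m+2$ solves the equation, and these form
a space of dimension $m+3$. The number $m+2$ in the abstract of \cite{pucek}
should therefore be read as the bound on the degree, which is how it appears in
the theorems of that paper.
\end{rem}

\begin{thebibliography}{10}

\bibitem{abreu}
M.~Abreu, Kähler geometry of toric varieties and extremal metrics,
\emph{Internat. J. Math.} 9 (1998), 641--651.

\bibitem{ac}
V.~Apostolov and D.~M.~J. Calderbank, The CR geometry of weighted extremal Kähler
and Sasaki metrics, \emph{Math. Ann.} 379 (2021), 1047--1088.

\bibitem{acg}
V.~Apostolov, D.~M.~J. Calderbank and P.~Gauduchon, Hamiltonian 2-forms in Kähler
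geometry, I: General theory, \emph{J. Differential Geom.} 73 (2006), 359--412.

\bibitem{ambi1}
V.~Apostolov, D.~M.~J. Calderbank and P.~Gauduchon, Ambitoric geometry I:
Einstein metrics and extremal ambikähler structures,
\emph{J. Reine Angew. Math.} 721 (2016), 109--147.

\bibitem{ambi2}
V.~Apostolov, D.~M.~J. Calderbank and P.~Gauduchon, Ambitoric geometry II:
Extremal toric surfaces and Einstein 4-orbifolds,
\emph{Ann. Sci. Éc. Norm. Supér.} 48 (2015), 1075--1112.

\bibitem{calabi}
E.~Calabi, Extremal Kähler metrics, in \emph{Seminar on Differential Geometry},
Ann. of Math. Stud. 102, Princeton University Press, 1982, 259--290.

\bibitem{donaldson}
S.~K. Donaldson, Scalar curvature and stability of toric varieties,
\emph{J. Differential Geom.} 62 (2002), 289--349.

\bibitem{thesis}
R.~Púček, \emph{Extremal Kähler metrics and separable toric geometries},
PhD thesis, University of Bath, 2022.

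\bibitem{fs}
R.~Púček, Factorization structures, cones, and polytopes, arXiv:2311.07328.

\bibitem{pucek}
R.~Púček, Toric separable geometries and extremal Kähler metrics,
arXiv:2511.01722.

\end{thebibliography}

\end{document}
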